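\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ca}{\mathcal A}
\newcommand{\cb}{\mathcal B}
\newcommand{\cc}{\mathcal C}
\newcommand{\cd}{\mathcal D}
\newcommand{\ce}{\mathcal E}
\newcommand{\cv}{\mathcal V}
\newcommand{\sC}{\mathsf C}
\newcommand{\sK}{\mathsf K}
\newcommand{\sF}{\mathsf F}
\newcommand{\sW}{\mathsf W}
\newcommand{\one}{\mathbf 1}
\newcommand{\pt}{\underline{\mathbf 1}}
\newcommand{\cyl}{\mathbb I}
\newcommand{\Cat}{\text{-}\mathrm{Cat}}
\newcommand{\Mod}{\text{-}\mathrm{Mod}}
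\newcommand{\Ho}{\mathsf{Ho}}
\newcommand{\Sp}{\mathsf{Sp}^{\Sigma}}
\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\Lc}{L_{\mathrm{cat}}}
\newcommand{\pp}{\mathbin{\square}}

\begin{document}

\title[DG and Eilenberg--Mac Lane spectral categories]{A short comparison of differential graded and Eilenberg--Mac Lane spectral categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tabuada's theorem that, over any commutative ring $R$, a zig-zag of four Quillen equivalences joins dg categories to categories enriched in $HR$-modules.

As an intermediate step, we construct all the model structures involved from one explicit category with two objects and five cells. A single filtration of modules yields both the model structures and the Quillen equivalences. No cofibrancy theorem for endomorphism monoids is needed.
\end{abstract}

\maketitle

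\tableofcontents

\section{Introduction}
Topological Hochschild homology ($THH$) and topological cyclic homology ($TC$) are invariants of categories enriched in spectra \cite{BlM}. The categories of algebraic geometry, however, are usually differential graded (dg), that is, enriched in complexes over a commutative ring $R$. Tabuada carried $THH$ and $TC$ over to this setting by passing through \emph{Eilenberg--Mac Lane spectral categories}, which are enriched in modules over the symmetric ring spectrum $HR$.

The purpose of this article is to give a simpler proof of the main theorem behind that construction.

\begin{theorem}[{\cite[Theorem 1.1]{Tab}}; see Section~\ref{global}]\label{main}
Let $R$ be a commutative ring. The model category of small dg categories over $R$ and the model category of small categories enriched in $HR$-modules are joined by a zig-zag of four Quillen equivalences.
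\end{theorem}

We prove the existence of the model structures as well, and we obtain the same structures and the same four adjunctions as \cite{Tab}. Like \cite{Tab}, we start from Shipley's comparison of complexes with $HR$-modules \cite{Shipley}. We use only her statements about these base categories, and none about algebras or categories enriched in them. The problem is to lift her zig-zag, and we do so through the following general statement.

\begin{theorem}[see Theorems~\ref{model} and \ref{criterion}]\label{general}
Let $\cv$ be a combinatorial symmetric monoidal model category which has a cofibrant unit and satisfies the monoid axiom. Then $\cv\Cat$ has a model structure whose weak equivalences are the Dwyer--Kan equivalences. A weak monoidal Quillen equivalence between two such bases, whose generating cofibrations have cofibrant domains, induces a Quillen equivalence of these model structures.
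\end{theorem}

\subsection*{Earlier proofs}
The proof in \cite{Tab} takes as given model structures on four kinds of enriched categories. From these it builds levelwise model structures, localizes them, and compares the results. Model structures over general bases were later constructed by Berger and Moerdijk \cite{BM} for right proper $\cv$, by Stanculescu \cite{Stan} for simplicial $\cv$ (using part of Bergner's work \cite{Bergner}), and by Muro \cite{Muro}. The statement of Theorem~\ref{general} is due to Muro, who also treats non-cofibrant units, and he deduces Theorem~\ref{main} from it \cite[Corollary 1.7]{Muro}. His is the closest earlier proof.

The hard point is always to show that adjoining a new object, equivalent to an old one, does not change the homotopy types of the old Hom-objects. The established method takes an interval, meaning a cofibrant category with two equivalent objects, and proves that its endomorphism monoids are cofibrant. In general this is the Interval Cofibrancy Theorem of \cite{BM}, whose proof is long. One must then also analyze pushouts of enriched categories along full inclusions.

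\subsection*{The present proof}
We need neither step. To adjoin an object $y$ equivalent to $x$, we adjoin a morphism $f:y\to x$, then a right homotopy inverse $g$ of $f$, then a right homotopy inverse of $g$. Our observation is that these attachments can be controlled \emph{one target object at a time} (Corollary~\ref{local}). For an old target $b$, precomposition with $f$ is a strict isomorphism on maps into $b$, both before and after $g$ is adjoined. This settles the hard point in a few lines (Proposition~\ref{key}). The filtration which gives Corollary~\ref{local} also handles ordinary cells and change of base. So we use no previously known model structure on enriched categories, not even with a fixed set of objects.

The other ingredients are borrowed. The filtration is Kelly's construction of free algebras for a pointed endofunctor \cite{Kelly}, a relative of the James construction; it replaces the filtration of Schwede and Shipley \cite{SS00}. The free morphism with separate left and right homotopy inverses appears in Lawson's work on the invertibility hypothesis \cite{Lawson}, where it is studied using an existing model structure and Dwyer--Kan localization. The formal Lemma~\ref{lifting} is an argument of Cisinski and Joyal, recorded in \cite[Lemma 1.1]{Stan}; see \cite{GMSV} for a similar use of Smith's theorem. Lemma~\ref{unit} is a form of \cite[Proposition 6.4]{SS03}, which we reprove.

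\section{Preliminaries}
Let $(\cv,\otimes,\one)$ be a combinatorial closed symmetric monoidal model category, with generating cofibrations $I_\cv$ and generating trivial cofibrations $J_\cv$. We write $\pp$ for the pushout product.

\begin{notation}
Let $\sC$ (resp.\ $\sK$) be the closure under pushouts, transfinite compositions and retracts of the maps $i\otimes X$, where $i$ is a cofibration (resp.\ a trivial cofibration) and $X$ is any object of $\cv$.
\end{notation}

We have
\begin{equation}\label{box}
\sC\pp\sC\subseteq\sC,\qquad \sK\pp\sC\subseteq\sK .
\end{equation}
For generators this follows from $(i\otimes X)\pp(i'\otimes X')\cong(i\pp i')\otimes X\otimes X'$. It passes to the closures one variable at a time, because the class of $u$ such that $u\pp v$ lies in $\sC$ (or $\sK$) is closed under the three operations.

We assume throughout:
\begin{itemize}
\item[C1)] the unit $\one$ is cofibrant;
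\item[C2)] the maps in $\sK$ are weak equivalences.
\end{itemize}
By the small object argument, C2) is equivalent to the monoid axiom of \cite{SS00}. We fix a cylinder: a cofibration $(\partial_0,\partial_1):\one\amalg\one\to\cyl$ and a weak equivalence $\cyl\to\one$ whose composite is the fold map.

\subsection{Enriched categories}
The category $\cv\Cat$ of small $\cv$-categories is locally presentable, and its filtered colimits are computed on objects and Hom-objects \cite{KL}. A \emph{morphism} $x\to y$ of $\ca$ is a map $\one\to\ca(x,y)$, and a \emph{homotopy} is a map $\cyl\to\ca(x,y)$. A property holds \emph{locally} if it holds on all Hom-objects.

Let $\pt$ be the $\cv$-category with one object and Hom-object $\one$. For $X\in\cv$, let $U(X)$ be the $\cv$-category such that a $\cv$-functor $U(X)\to\ca$ is a pair of objects $x,y$ together with a map $X\to\ca(x,y)$.

The lax monoidal functor $\cv\to\Ho(\cv)$ turns $\ca$ into a $\Ho(\cv)$-category. We denote its underlying ordinary category by $[\ca]$, so that $[\ca](x,y)=[\one,\ca(x,y)]$.

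\begin{definition}
A $\cv$-functor $F$ is a \emph{weak equivalence} (or Dwyer--Kan equivalence) if it is locally a weak equivalence and $[F]$ is essentially surjective. The class of weak equivalences is denoted by $\sW$.
\end{definition}

Equivalently, $F$ induces an equivalence of $\Ho(\cv)$-categories. Hence $\sW$ is closed under retracts and satisfies two out of three. For the same reason it satisfies two out of six: if $GF$ and $HG$ lie in $\sW$, so do $F$, $G$ and $H$.

\subsection{Modules}
An \emph{$\ca$-module} is a $\cv$-functor $M:\ca\to\cv$. We write $\mu:\ca(x,-)\otimes M(x)\to M$ for the action. Colimits of modules, and tensor products with objects of $\cv$, are formed objectwise. A morphism $e:p\to q$ of $\ca$ gives a module map $e^*:\ca(q,-)\to\ca(p,-)$.

Modules have a model structure with objectwise weak equivalences and fibrations, generated by the maps $\ca(a,-)\otimes i$ with $i$ in $I_\cv$ or $J_\cv$. This is immediate from C2) and the transfer theorem; see \cite[Theorem 6.1]{SS03}. The form of the generators shows that \emph{cofibrations of modules are objectwise in $\sC$, and trivial cofibrations are objectwise in $\sK$}. Representable modules are cofibrant by C1).

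\subsection{Smith's theorem}
We use the following standard criterion.

\begin{theorem}[{\cite[Theorem 1.7, Proposition 1.15]{Beke}}]\label{smith}
Let $I$ be a set and $W$ a class of maps in a locally presentable category. Suppose that:
\begin{itemize}
\item[a)] $W$ is closed under retracts and satisfies two out of three;
\item[b)] the $I$-injective maps lie in $W$;
\item[c)] the $I$-cofibrations in $W$ are closed under pushouts and transfinite compositions;
\item[d)] $W$ is an accessible, accessibly embedded full subcategory of the category of arrows.
\end{itemize}
Then there is a combinatorial model structure with weak equivalences $W$ and generating cofibrations $I$.
\end{theorem}

\section{A filtration argument}
In this section we compute the effect of a cell attachment on representable modules.

\begin{definition}
Let $x$ be an object of $\ca$ and $j:\ca(x,-)\to P$ a map of $\ca$-modules. Let $\ca\to\cb$ be a $\cv$-functor which is the identity on objects. We say that it \emph{attaches $j$} if, naturally in $F:\ca\to\cc$, the extensions of $F$ to $\cb$ correspond bijectively to the module maps $P\to\cc(Fx,F-)$ whose composite with $j$ is $F$.
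\end{definition}

There are two examples. Both follow from the Yoneda lemma.

\begin{example}\label{cell}
Let $i:X\to Y$ be a map in $\cv$. The pushout of $U(i)$ along a map $X\to\ca(x,y)$ attaches $j$, where $j$ is the pushout of $\ca(y,-)\otimes i$ along $\ca(y,-)\otimes X\to\ca(x,-)$. If $i$ is a (trivial) cofibration, so is $j$.
\end{example}

\begin{example}\label{inverse}
Let $e:p\to q$ be a morphism of $\ca$. To \emph{adjoin a right homotopy inverse of $e$} is to adjoin freely a morphism $s:q\to p$ and a homotopy from $es$ to $1_q$. This is a pushout of $U(\emptyset\to\one)$ followed by a pushout of $U(\one\amalg\one\to\cyl)$. It attaches
\[
j_e:\ca(q,-)\longrightarrow P_e:=\ca(p,-)\amalg_{\ca(q,-)}\bigl(\ca(q,-)\otimes\cyl\bigr),
\]
where the pushout is formed along $e^*$ and $\partial_0$, and $j_e$ is given by $\partial_1$.

Thus $P_e$ is the mapping cylinder of $e^*$, a map between cofibrant modules. So $j_e$ is a cofibration, and it is a trivial cofibration if $e^*$ is a weak equivalence.
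\end{example}

Suppose that $\ca\to\cb$ attaches $j:\ca(x,-)\to P$, and let $M$ be an $\ca$-module. Starting from $M_{-1}=\emptyset$ and $M_0=M$, we define module maps
\[
u_n:M_{n-1}\to M_n,\qquad \alpha_n:P\otimes M_{n-1}(x)\to M_n\qquad(n\geq0)
\]
satisfying $\alpha_n(j\otimes1)=u_n\mu$. For $n=0$ their sources are initial. The next stage is the pushout
\begin{equation}\label{step}
\vcenter{\xymatrix@C=3.5em{
\bigl(\ca(x,-)\otimes M_n(x)\bigr)\underset{\ca(x,-)\otimes M_{n-1}(x)}{\amalg}\bigl(P\otimes M_{n-1}(x)\bigr)
\ar[r]^-{(\mu,\alpha_n)}\ar[d]_{j\pp u_n(x)} & M_n\ar[d]^{u_{n+1}}\\
P\otimes M_n(x)\ar[r]_-{\alpha_{n+1}} & M_{n+1}.
}}
\end{equation}
The construction is functorial in $M$.

\begin{lemma}\label{filtration}
The module $M_\infty=\operatorname{colim}M_n$ is the free $\cb$-module on $M$. In particular, for $M=\ca(a,-)$, the map $M_0\to M_\infty$ is $\ca(a,-)\to\cb(a,-)$.
\end{lemma}

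\begin{proof}
Apply the universal property of $\cb$ with $\cc$ a small full subcategory of $\cv$. It says that a $\cb$-module is an $\ca$-module $Y$ together with a module map $\beta:P\otimes Y(x)\to Y$ such that $\beta(j\otimes1)=\mu$. Applied in the same way to the $\cv$-category of arrows of $\cv$, it says that maps of $\cb$-modules are the maps of $\ca$-modules which commute with $\beta$.

The square \eqref{step} gives $\alpha_{n+1}(1\otimes u_n(x))=u_{n+1}\alpha_n$. So the $\alpha_n$ define such a structure on $M_\infty$.

Now let $(Y,\beta)$ be a $\cb$-module. A map of $\cb$-modules $M_\infty\to Y$ is a compatible family of $\ca$-module maps $\varphi_n:M_n\to Y$ such that
\[
\varphi_{n+1}\alpha_{n+1}=\beta(1\otimes\varphi_n(x))\qquad(n\geq 0).
\]
Given such a family up to stage $n$, the maps $\varphi_n$ and $\beta(1\otimes\varphi_n(x))$ agree on the upper left corner of \eqref{step}. They agree on the first summand because $\varphi_n$ is a module map, and on the second by the equation at the previous stage. So $\varphi_{n+1}$ exists and is unique. Hence every $\varphi_0$ extends uniquely, and $M_\infty$ is free on $M$. The last assertion follows from the Yoneda lemma.
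\end{proof}

Notice that the square \eqref{step}, evaluated at an object $b$, involves only the values of the modules at $b$ and at $x$.

\begin{corollary}\label{local}
Suppose that $\ca\to\cb$ attaches a cofibration $j:\ca(x,-)\to P$, and fix an object $b$.
\begin{itemize}
\item[a)] If $j(b)\in\sK$, then $\ca(a,b)\to\cb(a,b)$ lies in $\sK$ for every $a$.
\item[b)] Let $e:p\to q$ be a morphism of $\ca$. If $e^*:\ca(q,-)\to\ca(p,-)$ is invertible at $x$ and at $b$, then $e^*:\cb(q,b)\to\cb(p,b)$ is invertible.
\end{itemize}
\end{corollary}

\begin{proof}
a) Take $M=\ca(a,-)$. The map $u_0(x)=(\emptyset\to\one)\otimes M(x)$ lies in $\sC$, and so does $j(x)$. By \eqref{step}, \eqref{box} and induction, every $u_n(x)$ lies in $\sC$. Therefore $u_{n+1}(b)$, a pushout of $j(b)\pp u_n(x)$, lies in $\sK$ for all $n\geq0$. So does the composite of these maps.

b) By \eqref{step} and induction, the map induced by $e^*$ on each stage of the filtration is invertible at $x$ and at $b$. Pass to the colimit.
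\end{proof}

\section{Homotopy theory of enriched categories}
In this section we construct the model structure on $\cv\Cat$.

\begin{definition}
Let $\ce$ be obtained from $\pt$, whose object we call $x$, by freely adjoining an object $y$, three morphisms and two homotopies:
\[
f:y\to x,\qquad g:x\to y,\qquad f':y\to x,\qquad fg\sim1_x,\qquad gf'\sim1_y .
\]
Let $\theta:\pt\to\ce$ be the canonical $\cv$-functor, and put
\[
I=U(I_\cv)\cup\{\emptyset\to\pt\},\qquad J=U(J_\cv)\cup\{\theta\}.
\]
Let $\sF$ be the class of $J$-injective $\cv$-functors with locally fibrant target.
\end{definition}

\begin{remark}\label{easy}
The $I$-injective maps are the local trivial fibrations which are surjective on objects, so they lie in $\sW$. It follows also that $U$ sends cofibrations to $I$-cofibrations. Hence the maps in $J$ are $I$-cofibrations.

The functor $\theta$ has a retraction, which sends $f,g,f'$ to the identity and both homotopies to $\cyl\to\one$. So the functor from $\ca$ to the terminal $\cv$-category $\bullet$ is $J$-injective exactly when $\ca$ is locally fibrant.
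\end{remark}

\begin{theorem}\label{model}
The category $\cv\Cat$ has a combinatorial model structure with weak equivalences $\sW$ and generating cofibrations $I$. The fibrant objects are the locally fibrant $\cv$-categories, and $\sF$ is the class of fibrations with fibrant target.
\end{theorem}

\subsection{Adjoining an equivalent object}
The main step is the following. It makes no cofibrancy assumption on $\ca$.

\begin{proposition}\label{key}
Let $\ca\to\cb$ be the pushout of $\theta$ along an object $x$ of $\ca$. Then $\ca\to\cb$ is locally in $\sK$, and the new object $y$ is isomorphic to $x$ in $[\cb]$.
\end{proposition}

\begin{proof}
In $[\cb]$ the morphism $g$ has a left inverse and a right inverse, which proves the second assertion. For the first, factor the functor as
\[
\ca\longrightarrow\ca_1\longrightarrow\ca_2\longrightarrow\cb .
\]
The first step adjoins $y$ and $f$. The second adjoins the right homotopy inverse $g$ of $f$, and so attaches $j_f$. The third adjoins the right homotopy inverse $f'$ of $g$, and so attaches $j_g$. Let $a$ and $b$ range over the objects of $\ca$.

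\emph{First step.} By the Yoneda lemma, $\ca_1$ is the $\cv$-category which contains $\ca$ as a full subcategory and has
\[
\ca_1(y,b)=\ca(x,b),\qquad\ca_1(b,y)=\emptyset,\qquad\ca_1(y,y)=\one,
\]
with $f$ corresponding to $1_x$. So $f^*:\ca_1(x,b)\to\ca_1(y,b)$ is invertible for every $b$, including $b=x$.

\emph{Second step.} Since $f^*$ is invertible at $b$, the map $j_f(b)$ is isomorphic to $\ca(x,b)\otimes\partial_1$, which lies in $\sK$. By Corollary~\ref{local}~a), $\ca_1(a,b)\to\ca_2(a,b)$ lies in $\sK$. By Corollary~\ref{local}~b),
\begin{equation}\label{fstar}
f^*:\ca_2(x,b)\longrightarrow\ca_2(y,b)\quad\text{is still invertible.}
\end{equation}

\emph{Third step.} We work with $\ca_2$-modules. Since $(fg)^*=g^*f^*$, there is a commutative square
\[
\xymatrix{
\ca_2(x,-)\ar[r]^-{j_{fg}}\ar[d]_{f^*}&P_{fg}\ar[d]\\
\ca_2(y,-)\ar[r]_-{j_g}&P_g ,
}
\]
whose right side is the identity on the base $\ca_2(x,-)$ and $f^*\otimes\cyl$ on the cylinder. By \eqref{fstar}, both vertical maps are invertible at $b$. So $j_g(b)\cong j_{fg}(b)$.

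The homotopy $fg\sim1_x$ gives a left homotopy $\ca_2(x,-)\otimes\cyl\to\ca_2(x,-)$ from $(fg)^*$ to the identity. Hence $(fg)^*$ is a weak equivalence, and $j_{fg}$ is a trivial cofibration of modules. In particular $j_{fg}(b)\in\sK$, and so $j_g(b)\in\sK$. By Corollary~\ref{local}~a), $\ca_2(a,b)\to\cb(a,b)$ lies in $\sK$.
\end{proof}

\subsection{Proof of Theorem~\ref{model}}

\begin{lemma}\label{Jcell}
Relative $J$-cell complexes lie in $\sW$.
\end{lemma}

\begin{proof}
A pushout of a map in $J$ is locally in $\sK$ and becomes essentially surjective after applying $[-]$. For $U(J_\cv)$ this follows from Example~\ref{cell} and Corollary~\ref{local}~a). For $\theta$ it is Proposition~\ref{key}. Both properties pass to transfinite compositions, and we conclude by C2).
\end{proof}

\begin{lemma}\label{surj}
A map in $\sF\cap\sW$ is $I$-injective.
\end{lemma}

\begin{proof}
Such a map $F:\ca\to\cb$ is a local trivial fibration, so we need only show that it is surjective on objects. Given $b\in\cb$, choose $a\in\ca$ and an isomorphism $Fa\cong b$ in $[\cb]$. Since $\one$ is cofibrant and $\cb$ is locally fibrant, this isomorphism and its inverse are represented by morphisms $g$ and $f$ of $\cb$, and there are homotopies $fg\sim1$ and $gf\sim1$ defined on $\cyl$. Taking $f'=f$, we obtain $\ce\to\cb$ with $x\mapsto Fa$ and $y\mapsto b$. Lifting it against $\theta$ produces an object over $b$.
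\end{proof}

Given $F:\ca\to\cb$, apply the small object argument for $J$ first to $\cb\to\bullet$, obtaining $\cb\to\widehat\cb$, and then to the composite $\ca\to\widehat\cb$. The result is a functorial square
\begin{equation}\label{hat}
\vcenter{\xymatrix{
\ca\ar[r]\ar[d]_F&\widehat\ca\ar[d]^{\widehat F}\\
\cb\ar[r]&\widehat\cb
}}
\end{equation}
whose rows are relative $J$-cell complexes, with $\widehat F\in\sF$. By Remark~\ref{easy} and the two lemmas,
\begin{equation}\label{detect}
F\in\sW\iff\widehat F\text{ is $I$-injective}.
\end{equation}

\begin{lemma}\label{lifting}
An $I$-cofibration $F:\ca\to\cb$ lies in $\sW$ if and only if it has the left lifting property with respect to $\sF$.
\end{lemma}

\begin{proof}
If $F$ has the lifting property, then \eqref{hat} has a diagonal, and $F\in\sW$ by two out of six.

Conversely, let $F\in\sW$. By \eqref{detect}, the square \eqref{hat} has a diagonal $\cb\to\widehat\ca$. Consider a lifting problem from $F$ to a map $\cc\to\cd$ in $\sF$. Since $\cd\to\bullet$ is $J$-injective, $\cb\to\cd$ extends to $\widehat\cb$. Since $\cc\to\cd$ is $J$-injective, $\ca\to\cc$ then extends to a map $\widehat\ca\to\cc$ over $\cd$. The composite $\cb\to\widehat\ca\to\cc$ solves the problem.
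\end{proof}

We now check the conditions of Theorem~\ref{smith}. We have already noted a) and b), and c) follows from Lemma~\ref{lifting}.

For d), note that the functor $F\mapsto\widehat F$ is accessible: the small object argument commutes with $\lambda$-filtered colimits once the sources and targets of the maps in $J$ are $\lambda$-presentable. The $I$-injective maps form a small-injectivity class in the category of arrows, hence an accessible, accessibly embedded subcategory \cite[4.7]{AR}. These two properties pass to inverse images under accessible functors \cite[2.50]{AR}, so $\sW$ has them by \eqref{detect}.

The model structure therefore exists. The maps in $J$ are trivial cofibrations, so fibrations are $J$-injective. The maps in $\sF$ are fibrations by Lemma~\ref{lifting}. Together with Remark~\ref{easy}, this gives the remaining assertions. \qed

\section{A Quillen equivalence criterion}
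Let $\cv$ and $\cv'$ be as in the preliminaries, with units $\one$ and $\one'$. Suppose moreover:
\begin{itemize}
\item[C3)] the maps in $I_\cv$ have cofibrant domains.
\end{itemize}
Let $L:\cv\rightleftarrows\cv':N$ be a \emph{weak monoidal Quillen equivalence} \cite{SS03}. This means that it is a Quillen equivalence, that the right adjoint $N$ is lax monoidal, and that the induced maps
\[
L\one\to\one',\qquad L(X\otimes Y)\to LX\otimes LY\quad(X,Y\text{ cofibrant})
\]
are weak equivalences.

Applying $N$ to Hom-objects gives a functor $N:\cv'\Cat\to\cv\Cat$. It is accessible and preserves limits, so it has a left adjoint $\Lc$. The universal properties give $\Lc\pt=\pt'$ and $\Lc U(X)=U(LX)$.

\begin{theorem}\label{criterion}
The adjunction $(\Lc,N)$ is a Quillen equivalence for the model structures of Theorem~\ref{model}.
\end{theorem}

\subsection{Comparison of Hom-objects}
Call a map $X\to NX'$ \emph{good} if $X$ and $X'$ are cofibrant and the adjoint map $LX\to X'$ is a weak equivalence. Good maps have the following properties.
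\begin{itemize}
\item[G1)] The maps $\one\to N\one'$ and $X\to NLX$, for $X$ cofibrant, are good.
\item[G2)] If $X\to NX'$ and $Y\to NY'$ are good, so is $X\otimes Y\to N(X'\otimes Y')$. Indeed, its adjoint is $L(X\otimes Y)\to LX\otimes LY\to X'\otimes Y'$.
\item[G3)] Good maps are stable under pushouts along cofibrations, and under transfinite compositions of cofibrations, formed simultaneously in $\cv$ and $\cv'$. Indeed, $L$ is left Quillen, and these colimits preserve weak equivalences between cofibrant objects \cite[5.1.6, 5.2.6]{Hovey}.
\end{itemize}

Call a $\cv$-category \emph{cellular} if it is built from $\emptyset$ by a transfinite composition of pushouts of $\emptyset\to\pt$ and of maps $U(i)$, with $i$ a cofibration between cofibrant objects. Both $\pt$ and $\ce$ are cellular. By C3), so is every $I$-cell complex.

\begin{lemma}\label{unit}
If $\ca$ is cellular, the unit $\eta:\ca\to N\Lc\ca$ is bijective on objects and locally good.
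\end{lemma}

\begin{proof}
The category $\ca'=\Lc\ca$ is built from the corresponding cells, so it has the same objects. We argue by induction on the cells, showing also that each attachment is locally a cofibration on both sides. Limit stages then follow from G3). Adding an object only creates the Hom-objects $\emptyset$ and $\one$, so that case follows from G1).

Suppose the result holds for $\ca$, and let $\ca\to\cb$ be the pushout of $U(i)$ along $X\to\ca(x,y)$, where $i:X\to Y$. Then $\ca'\to\cb'=\Lc\cb$ is the pushout of $U(Li)$ along the corresponding map $LX\to\ca'(x,y)$. Fix an object $a$, and let $M_n$ and $M'_n$ be the filtrations of $\cb(a,-)$ and $\cb'(a,-)$ from Lemma~\ref{filtration}. By Example~\ref{cell}, $j$ is a pushout of $\ca(y,-)\otimes i$. So \eqref{step} gives a pushout
\begin{equation}\label{step2}
\vcenter{\xymatrix{
\ca(y,-)\otimes Q_n\ar[r]\ar[d]_{1\otimes(i\pp u_n(x))}&M_n\ar[d]^{u_{n+1}}\\
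\ca(y,-)\otimes Y\otimes M_n(x)\ar[r]&M_{n+1},
}}
\end{equation}
where
\[
Q_n=\bigl(X\otimes M_n(x)\bigr)\amalg_{X\otimes M_{n-1}(x)}\bigl(Y\otimes M_{n-1}(x)\bigr).
\]
There is a primed square of the same form, with $Li$ in place of $i$.

We define maps of $\ca$-modules $\chi_n:M_n\to NM'_n$, starting from the unique $\chi_{-1}$ and from $\chi_0=\eta$. The maps $\chi_{n-1}$, $\chi_n$, $\eta$ and $i\to NLi$, with the lax monoidal structure of $N$, send the first three corners of \eqref{step2} compatibly to $N$ of the primed corners. They induce $\chi_{n+1}$. By construction, the resulting map $\cb(a,-)\to N\cb'(a,-)$ commutes with the actions of $\ca$ and of the new cell $Y$, so it is a map of $\cb$-modules. It preserves $1_a$, so by the Yoneda lemma it is given by the unit of $\cb$.

Suppose that, objectwise, $\chi_{n-1}$ and $\chi_n$ are good and $u_n$ and $u'_n$ are cofibrations. This is true for $n=0$. By G1)--G3), $Q_n\to NQ'_n$ is good. By G2), the maps on the first three corners of \eqref{step2} are then objectwise good. The left sides of both squares are objectwise cofibrations, by the pushout product axiom and because $\ca$ and $\ca'$ are locally cofibrant. Hence $u_{n+1}$ and $u'_{n+1}$ are objectwise cofibrations, and $\chi_{n+1}$ is objectwise good by G3). Passing to the colimit with G3) completes the induction.
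\end{proof}

\begin{lemma}\label{adjoint}
Let $\ca$ be a cellular $\cv$-category and $\cb$ a locally fibrant $\cv'$-category. Then $F:\ca\to N\cb$ is a weak equivalence if and only if its adjoint $F^\flat:\Lc\ca\to\cb$ is one.
\end{lemma}

\begin{proof}
The two functors agree on objects. The adjoint of $F(a,b)$ is the composite
\[
L(\ca(a,b))\longrightarrow(\Lc\ca)(a,b)\xrightarrow{F^\flat(a,b)}\cb(Fa,Fb).
\]
By Lemma~\ref{unit}, $\ca(a,b)$ is cofibrant and the first map is a weak equivalence. Since $(L,N)$ is a Quillen equivalence, $F(a,b)$ is a weak equivalence if and only if $F^\flat(a,b)$ is one.

Now send a morphism $\one'\to\cb(x,y)$ to the composite $\one\to N\one'\to N\cb(x,y)$. This respects identities and composition. On homotopy classes it is the bijection
\[
[\one',\cb(x,y)]\cong[L\one,\cb(x,y)]\cong[\one,N\cb(x,y)].
\]
So $[\cb]\cong[N\cb]$ by an isomorphism which is the identity on objects. Hence $[F]$ is essentially surjective if and only if $[F^\flat]$ is.
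\end{proof}

\subsection{Proof of Theorem~\ref{criterion}}
The functor $\Lc$ sends the maps in $I$ to cofibrations, so it preserves cofibrations.

Choose a weak equivalence $\rho:\Lc\ce\to\cb$ with $\cb$ locally fibrant. By Lemma~\ref{adjoint}, its adjoint $\ce\to N\cb$ is a weak equivalence, and hence so is the composite $\pt\to\ce\to N\cb$. By the same lemma, $\rho\circ\Lc\theta$ is a weak equivalence. Therefore $\Lc\theta$ is a trivial cofibration.

It follows that $N$ sends fibrations to maps with the right lifting property with respect to $\theta$. It also preserves local fibrations and locally fibrant categories, so it preserves the class $\sF$. By Lemma~\ref{lifting} and adjunction, $\Lc$ preserves trivial cofibrations. Thus $(\Lc,N)$ is a Quillen adjunction.

Finally, every cofibrant $\ca$ receives a weak equivalence from an $I$-cell complex, and $\Lc$ preserves this weak equivalence by Ken Brown's lemma. So Lemma~\ref{adjoint} holds for all cofibrant $\ca$ and fibrant $\cb$. This is the definition of a Quillen equivalence. \qed

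\section{Global picture}\label{global}
Fix a commutative ring $R$. Let $Ch$, $Ch_{\geq0}$ and $s\mathrm{Mod}$ be the categories of complexes of $R$-modules, non-negatively graded complexes, and simplicial $R$-modules, with their projective model structures. We write $\Sp(-)$ for symmetric spectra in these categories, formed with respect to $R[1]$ in the first two cases and to the reduced free module $\widetilde R(S^1)$ in the third. These categories of spectra, and $HR\Mod$, carry their stable projective model structures.

\begin{theorem}[{Shipley \cite[Propositions 2.9, 2.10, 4.9 and Remark 2.11]{Shipley}}]\label{shipley}
The five categories
\[
HR\Mod\xrightarrow{\ Z\ }\Sp(s\mathrm{Mod})\xleftarrow{\ L\ }\Sp(Ch_{\geq0})\xrightarrow{\ i\ }\Sp(Ch)\xleftarrow{\ F_0\ }Ch
\]
are cofibrantly generated symmetric monoidal model categories which have cofibrant units and satisfy the monoid axiom. Each arrow is the left adjoint of a weak monoidal Quillen equivalence.
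\end{theorem}

These results are written for $\mathbb Z$ in \cite{Shipley}. Their validity for every commutative ring is recorded there in Section~2.2 and in the proof of Theorem~1.1.

\begin{proof}[Proof of Theorem~\ref{main}]
The category $Ch$ is locally presentable. So are the other four, being categories of modules over a monoid in symmetric sequences in a locally presentable closed monoidal category. Conditions C1) and C2) hold by Theorem~\ref{shipley}.

The standard generating cofibrations of $Ch$, $Ch_{\geq0}$, $s\mathrm{Mod}$ and pointed simplicial sets have cofibrant domains. The generating cofibrations of the four categories of spectra are their images under the free spectrum functors $F_n$, or under $HR\wedge F_n$. These functors are left Quillen, so C3) holds.

Theorem~\ref{model} now provides the five model structures, and Theorem~\ref{criterion} provides four Quillen equivalences, with left adjoints
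\[
\xymatrix@C=1.5em{
(HR\Mod)\Cat\ar[d]_{Z_{\mathrm{cat}}}&\Sp(Ch_{\geq0})\Cat\ar[dl]^{\Lc}\ar[dr]_{i_{\mathrm{cat}}}&Ch\Cat\ar[d]^{(F_0)_{\mathrm{cat}}}\\
\Sp(s\mathrm{Mod})\Cat&&\Sp(Ch)\Cat .
}
\]
Here $Ch\Cat=\dgcat$ is the category of small dg categories. For a dg category we have $[\ca]=H_0(\ca)$, so the weak equivalences are the quasi-equivalences.

In all five cases, the weak equivalences $\sW$ and the generating cofibrations $I$ are the ones used in \cite{Tab}. These determine the model structure, so the structures agree with those of \cite{Tab}. The right adjoints are Shipley's right adjoints applied to Hom-objects, so the zig-zag also agrees with that of \cite{Tab}.
\end{proof}

\begin{remark}
Shipley also gives a direct monoidal Quillen equivalence from $\Sp(Ch_{\geq0})$ to $Ch$ \cite[Proposition 2.10]{Shipley}. Applying Theorem~\ref{criterion} to it yields a zig-zag of length three which avoids $\Sp(Ch)$.
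\end{remark}

\begin{remark}
Theorem~\ref{main} and restriction along $\mathbb S\to HR$ give a functor
\[
\Ho(\dgcat)\simeq\Ho\bigl((HR\Mod)\Cat\bigr)\longrightarrow\Ho(\Sp\Cat)
\]
to the homotopy category of spectral categories. Composing it with the constructions of \cite{BlM} defines $THH$ and $TC$ of dg categories. Since the zig-zag is the same, these are the theories of \cite{Tab}. We do not revisit their application there to maps out of algebraic $K$-theory.
\end{remark}

\end{document}
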